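\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Mor}{\operatorname{\mathbf{Map}}}
\newcommand{\End}{\operatorname{\mathbf{End}}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Nil}{\operatorname{Nil}}
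\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\colim}{\operatorname{colim}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{construction}[thm]{Construction}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Compatible spherical functors and strong relative Calabi-Yau structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katzarkov, Pandit and Spaide identified compatible spherical functors between smooth and proper categories with functors carrying a weak relative Calabi-Yau structure, and asked what higher homotopical data are needed to obtain a strong structure. We show that none are needed. Over a field of any characteristic, we prove that (i) every weak relative Calabi-Yau structure on such a functor has a contractible space of strong lifts, (ii) the functor then has no Hochschild cohomology in negative degrees, and (iii) gluing such functors produces strong relative Calabi-Yau structures. The first statement holds over every commutative ring. The proofs use algebraic $K$-theory in place of Hodge-to-de Rham degeneration.
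\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper completes, for smooth and proper categories, the comparison between spherical functors and relative Calabi-Yau structures begun by Katzarkov, Pandit and Spaide in \cite{KPS}. Their theorem concerns weak Calabi-Yau structures, whereas the applications to field theories and to shifted symplectic geometry call for strong ones. Precise statements are collected in \S\ref{subsec:results}. We first describe the problem informally, and explain how far the existing methods reach.

\subsection{Spherical functors and the circle action.}

Let \(\caly\) be a smooth and proper category over a field \(k\). A \emph{weak} Calabi-Yau structure of dimension \(d\) on \(\caly\) is a functional
\[
\phi:\HH_*(\caly)\to k[-d]
\]
that identifies the Serre functor with the shift \([d]\). A \emph{strong} structure is an extension of \(\phi\) to the homotopy orbits of the circle action on \(\HH_*(\caly)\). Both notions have relative versions for a functor \(F:\calx\to\caly\) \cite{BD,KPS}, in which \(\caly\) plays the role of the boundary of \(\calx\). The basic example is restriction from a Fano variety to an anticanonical divisor.

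The same example is a spherical functor in the sense of Anno and Logvinenko \cite{AL}. Its twist \(T=\cofib(\id_\calx\to F^!F)\), where \(F^!\) is the right adjoint, is the shifted Serre functor \(S_\calx[-d]\). Building on \cite{KKP}, the authors of \cite{KPS} isolated this feature in the definition of a \emph{compatible spherical functor}. They proved that a functor between smooth and proper categories is compatible spherical if and only if it has a weak relative Calabi-Yau structure \cite[Theorem 1.18, Proposition 2.19, Theorem 2.20]{KPS}. Christ \cite{Ch} later gave a related criterion for spherical functors between proper categories, again for weak structures. The passage to strong structures was left as an open problem in \cite[Remark 1.7 and Question 2.21]{KPS}:

\begin{question}\label{q:lift}
Does every compatible spherical functor underlie a strong relative Calabi-Yau structure? If so, what additional data does a choice of such a structure involve?
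\end{question}

The second half of the question matters for gluing. A perverse Schober \cite{KaSch} is presented by several spherical functors with a common target. To glue strong structures on these functors, one needs all of them to restrict to the \emph{same} strong structure on the target.

\subsection{Degeneration, and vanishing in negative degrees.}\label{subsec:earlier}

In characteristic zero, Kaledin's degeneration theorem \cite{Ka} shows that every weak Calabi-Yau structure on \(\caly\) has a strong lift. Mathew's formality criterion \cite{Ma} applies also to the cofiber of \(\HH_*(\calx)\to\HH_*(\caly)\). It therefore gives a strong lift of a weak relative structure, for some lift of \(\phi\).

Lifts of \(\phi\) are controlled by the negative Hochschild cohomology of \(\caly\). Brav, Gao and Wang \cite{BGW} recently proved that this cohomology vanishes in characteristic zero, and that \(\HH^0(\caly)\) is \'etale. They deduce both facts from the vanishing of Hochschild traces of nilpotent endomorphisms. The lift of \(\phi\) is then unique. Thus, in characteristic zero, an answer to the first half of Question \ref{q:lift} can be assembled from \cite{Ma} and \cite{BGW}.

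Two difficulties remain. First, all of these arguments depend on degeneration, which can fail in characteristic \(p\). There, the vanishing theorem of \cite{BGW} assumes degeneration, a perfect ground field, and \(p>d\). Second, lifts of a relative structure are controlled by the Hochschild cohomology \(\HH^*(F)\) of the functor, in the sense of \cite{BR}, and not by that of \(\caly\). This suggests the following:

\begin{question}\label{q:vanishing}
Let \(F\) be a functor between smooth and proper categories, over an arbitrary field, with a weak relative Calabi-Yau structure. Does \(\HH^*(F)\) vanish in negative degrees?
\end{question}

\subsection{Main results}\label{subsec:results}

We answer both questions. The first theorem strengthens the comparison theorem of \cite{KPS}, which is the equivalence of (2) and (3) below, under the hypotheses in which that theorem is proved.

\begin{thm}\label{intro:main}
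Let \(k\) be any field, and let \(F:\calx\to\caly\) be a functor between smooth and proper categories. Let \(\tilde\phi\) be a strong \(d\)-Calabi-Yau structure on \(\caly\), with underlying weak structure \(\phi\). The following are equivalent:
\begin{enumerate}
\item \(F\) has a strong relative Calabi-Yau structure with respect to \(\tilde\phi\).
\item \(F\) has a weak relative Calabi-Yau structure with respect to \(\phi\).
\item \(F\) has the structure of a \(\phi\)-compatible spherical functor.
\item The functors \(T\) and \(S_\calx[-d]\) are equivalent, and \(\phi\) vanishes on the image of \(\HH_{-d}(\calx)\).
\end{enumerate}
The forgetful map from the space of structures in \textup{(1)} to the space of structures in \textup{(2)} is an equivalence of discrete spaces. If \(F\) annihilates no nonzero direct factor of \(\calx\), these spaces are empty or contractible.
\end{thm}

So the promotion is always possible, for a prescribed strong structure on the target, and it involves no choices. In the situation of the last sentence, being relatively Calabi-Yau is a property of \(F\). The lifting statement does not require a ground field:

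\begin{thm}\label{intro:ring}
Let \(k\) be any commutative ring. Every weak Calabi-Yau structure on a smooth and proper \(k\)-linear category has a contractible space of strong lifts. The same is true for every weak relative Calabi-Yau structure on a functor between such categories.
\end{thm}

For smooth and proper categories, this proves the lifting statement that \cite[Remark 1.7]{KPS} extracts from a conjecture of Kontsevich and Soibelman \cite{KS}, together with its relative analogue. Both theorems follow from an affirmative answer to Question \ref{q:vanishing}.

\begin{thm}\label{intro:vanishing}
Let \(k\) be any field, and let \(F:\calx\to\caly\) be a functor between smooth and proper categories with a weak relative Calabi-Yau structure of dimension \(d\). Then:
\begin{enumerate}
\item \(\HH^i(F)=0\) for \(i<0\), and \(\HH^0(F)\) is a finite \'etale \(k\)-algebra.
\item \(\HH_i(\caly)=0\) for \(|i|>d\), and \(\HH_i(\calx)=0\) for \(|i|>d+1\).
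\item If \(F\) annihilates no nonzero direct factor of \(\calx\), then also \(\HH_{\pm(d+1)}(\calx)=0\).
\end{enumerate}
\end{thm}

For \(\calx=0\), this extends the Hochschild support bounds of \cite[Theorems 1.1 and 1.2]{BGW} to all fields. As an application, the gluing theorem of \cite{KPS} produces strong structures from weak ones. A bar denotes reversal of the sign of a Calabi-Yau structure.

\begin{thm}\label{intro:gluing}
Let \(\caly_0,\dots,\caly_n\) be smooth and proper categories over a field, with weak \(d\)-Calabi-Yau structures. For \(1\le i\le n\), let \(\calu_i\to\overline{\caly}_{i-1}\times\caly_i\) have a weak relative Calabi-Yau structure, with \(\calu_i\) smooth and proper. Then
\[
\calu_1\times_{\caly_1}\cdots\times_{\caly_{n-1}}\calu_n\to\overline{\caly}_0\times\caly_n
\]
has a canonical strong relative Calabi-Yau structure.
\end{thm}

The fiber product here is not required to be smooth. On the other hand, Theorem \ref{intro:main} is false if \(\caly\) is only proper, over every field and in every dimension \(d\ge-2\) (Example \ref{ex:singular}).

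\subsection{Organization of the paper}

Section \ref{sec:spherical} recalls the definitions, compares conditions (2), (3) and (4) of Theorem \ref{intro:main}, and establishes a duality between the Hochschild homology and cohomology of a Calabi-Yau functor.

Section \ref{sec:K} is independent of Section \ref{sec:spherical}. It supplies the \(K\)-theoretic input that replaces degeneration.

Section \ref{sec:traces} uses this input to show that nilpotent classes in \(\HH^*(F)\) act trivially on relative Hochschild homology, and deduces Theorem \ref{intro:vanishing}.

Section \ref{sec:strong} contains the proofs of the remaining theorems, and the example with singular target. Section \ref{sec:further} records two questions that we leave open.

\subsection{Notation and conventions}

\begin{itemize}
\item[-] \(k\) is a field, except in Theorem \ref{intro:ring} and its proof. Tensor products are derived, and are over \(k\) when unadorned.
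\item[-] A \emph{category} is a small, idempotent complete, \(k\)-linear stable \(\infty\)-category. Functors are exact and \(k\)-linear. We treat dg algebras as objects of the \(\infty\)-category of associative \(k\)-algebras.
\item[-] \(\Mor\) and \(\End\) denote mapping complexes, \(\Map\) denotes the mapping space, and \(\Hom=\pi_0\Map\).
\item[-] \(\HH_*\) and \(\HH^*\) denote complexes, and \(\HH_i\) and \(\HH^i\) their (co)homology groups. We put \(\HC_*=(\HH_*)_{hS^1}\). For an object \(e\) of \(\calc\), the trace \(\tr:\End(e)\to\HH_*(\calc)\) is the inclusion of chains of length zero.
\item[-] For a complex \(M\), we write \(M\ge a\) if \(H^i(M)=0\) for all \(i<a\).
\item[-] We use the standard properties of smooth and proper categories \cite{TV,Sh}. Such a category is \(\Perf(A)\) for a smooth and proper dg algebra \(A\). It has a Serre functor, its Hochschild complex is perfect, and \(\HH_i\) is dual to \(\HH_{-i}\). If \(\calx\) and \(\caly\) are smooth and proper, so is \(\Fun(\calx,\caly)\simeq\calx^{\mathrm{op}}\otimes\caly\), and every functor \(F:\calx\to\caly\) has a left adjoint \(F^*\) and a right adjoint \(F^!\).
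\end{itemize}

\section{Spherical functors and the Hochschild complexes of a functor}\label{sec:spherical}

This section contains the formal part of the argument. In \S\ref{subsec:weak} we compare the various weak structures. In \S\ref{subsec:duality} we express relative Hochschild homology in terms of \(\HH^*(F)\).

\subsection{Weak structures and compatibility}\label{subsec:weak}

Let \(F:\calx\to\caly\) be a functor between locally proper categories, meaning that all mapping complexes are perfect. Write \(\calx_\Delta(x,x')=\Mor(x,x')\) for the diagonal bimodule and \(\calx^\vee(x,x')=\Mor(x',x)^\vee\) for its dual. For every \(\calx\)-bimodule \(M\), the tensor-hom adjunction gives
\begin{equation}\label{eq:dual}
\HH_*(\calx;M)^\vee\simeq\Mor(M,\calx^\vee).
\end{equation}
For a \(\caly\)-bimodule \(N\), let \(N|_\calx\) be its restriction along \(F\). Under \eqref{eq:dual}, the dual of \(\HH_*(\calx;N|_\calx)\to\HH_*(\caly;N)\) is restriction followed by composition with \(F^\vee:\caly^\vee|_\calx\to\calx^\vee\). Put
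\[
\HH_*(\caly,\calx)=\cofib\big(\HH_*(\calx)\to\HH_*(\caly)\big).
\]
A map \(\psi:\HH_*(\caly,\calx)\to k[-d]\) consists of a map \(\phi:\HH_*(\caly)\to k[-d]\) and a nullhomotopy of its restriction to \(\HH_*(\calx)\). Equivalently, it consists of a bimodule map \(\phi^\sharp:\caly_\Delta\to\caly^\vee[-d]\) and a nullhomotopy of the composite
\begin{equation}\label{eq:seq}
\calx_\Delta\xrightarrow{\ F\ }\caly_\Delta|_\calx\xrightarrow{\ \theta\ }\calx^\vee[-d],\qquad\theta=F^\vee\circ\phi^\sharp .
\end{equation}

\begin{defn}[{\cite[Definitions 2.6 and 2.13]{KPS}}]\label{def:relcy}
The map \(\psi\) is a \emph{weak relative Calabi-Yau structure} of dimension \(d\), with respect to \(\phi\), if \(\phi^\sharp\) is an equivalence and \eqref{eq:seq} is a fiber sequence. A \emph{strong relative Calabi-Yau structure} is a map \(\HH_*(\caly,\calx)_{hS^1}\to k[-d]\) whose restriction to \(\HH_*(\caly,\calx)\) is a weak one. For \(\calx=0\) these are the weak and strong \(d\)-Calabi-Yau structures on \(\caly\). The space of relative structures with respect to a given structure on \(\caly\) is the homotopy fiber of the restriction map.
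\end{defn}

Now suppose that \(\phi\) is a weak \(d\)-Calabi-Yau structure on \(\caly\), that \(\calx\) has a Serre functor, and that \(F\) has both adjoints. Let \(\rho:F^!F\to T\) be the cofiber of the unit, and let \(\tau\) be the composite \(F^!\to F^!FF^*\to TF^*\). Let \(\kappa:F^!\simeq S_\calx[-d]F^*\) be the equivalence defined by
\begin{equation}\label{eq:kappa}
\Mor(x,F^!y)\simeq\Mor(Fx,y)\xrightarrow{\ \phi^\sharp\ }\Mor(y,Fx)^\vee[-d]\simeq\Mor(F^*y,x)^\vee[-d].
\end{equation}

\begin{defn}[{\cite[Definition 2.14]{KPS}}]
The functor \(F\) is \emph{spherical} if \(T\) is an autoequivalence and \(\tau\) is an equivalence. A \emph{\(\phi\)-compatible structure} on a spherical functor is an equivalence \(\beta:T\simeq S_\calx[-d]\) with \((\beta F^*)\circ\tau\simeq\kappa\).
\end{defn}

The next lemma is the comparison theorem of \cite{KPS}. We include a proof because we also need its first assertion for degenerate nullhomotopies.

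\begin{lem}\label{lem:KPS}
A nullhomotopy of the composite \eqref{eq:seq} is the same as a map \(\beta:T\to S_\calx[-d]\) with a homotopy \((\beta F^*)\circ\tau\simeq\kappa\). It makes \eqref{eq:seq} a fiber sequence if and only if \(\beta\) is an equivalence, and in that case \(F\) is spherical.
\end{lem}

\begin{proof}
The bimodules in \eqref{eq:seq} are represented by \(\id_\calx\), \(F^!F\) and \(S_\calx[-d]\), and the first map is the unit. A nullhomotopy is therefore a map \(\beta\) with a homotopy \(\beta\rho\simeq\theta\). It gives a fiber sequence exactly when \(\beta\) is an equivalence.

For any endofunctor \(G\) of \(\calx\), the unit \(\id_\caly\to FF^*\) induces an equivalence \(\Map(F^!F,G)\simeq\Map(F^!,GF^*)\). This sends \(\beta\rho\) to \((\beta F^*)\circ\tau\). It sends \(\theta\) to the composite
\[
\Mor(Fx,y)\to\Mor(Fx,FF^*y)\xrightarrow{\phi^\sharp}\Mor(FF^*y,Fx)^\vee[-d]\to\Mor(F^*y,x)^\vee[-d],
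\]
which is \eqref{eq:kappa} by naturality of \(\phi^\sharp\). Finally, if \(\beta\) is an equivalence, then so are the functor \(T\) and the map \(\tau\simeq(\beta F^*)^{-1}\kappa\).
\end{proof}

\begin{lem}\label{lem:criterion}
Conditions \textup{(2)}, \textup{(3)} and \textup{(4)} of Theorem \ref{intro:main} are equivalent.
\end{lem}

\begin{proof}
By Lemma \ref{lem:KPS}, conditions (2) and (3) are equivalent and imply (4). Assume (4), and fix an equivalence \(\gamma:T\simeq S_\calx[-d]\). Since \(k\) is a field, the restriction of \(\phi\) to \(\HH_*(\calx)\) is nullhomotopic. We obtain a map \(\beta\) with \((\beta F^*)\circ\tau\simeq\kappa\). As \(T\) is an autoequivalence, \(\beta=\gamma\circ Tz\) for some \(z\in\HH^0(\calx)\). The map \(\beta F^*\) has a right inverse, so \(zF^*\) has one too. Hence \(zF^*\) is a unit in the finite dimensional algebra \(\Hom(F^*,F^*)\).

The algebra \(\HH^0(\calx)\) is finite dimensional and commutative. Its idempotents give a decomposition \(\calx=\calx'\times\calx''\), with \(z\) invertible on \(\calx'\) and nilpotent on \(\calx''\). On the \(\calx''\)-component of \(F^*\), the class \(z\) is both invertible and nilpotent. That component is therefore zero, and so \(F|_{\calx''}=0\). Let \(\beta'\) be \(\beta\) on \(\calx'\) and \(\gamma\) on \(\calx''\). Then \(\beta'\) is an equivalence and \(\beta'F^*\simeq\beta F^*\), so Lemma \ref{lem:KPS} applies to \(\beta'\).
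\end{proof}

\begin{rmk}
Christ's criterion \cite{Ch} is phrased in terms of the twist alone. Because we prescribe \(\phi\), the second half of (4) is needed. The diagonal functor \(\Perf(k)\to\Perf(k)\times\Perf(k)\) has \(T\simeq S_\calx\), but it is compatible with \(\phi=(a,b)\) only when \(a+b=0\).
\end{rmk}

\subsection{Duality for Calabi-Yau functors}\label{subsec:duality}

The following construction, and the duality that it satisfies, come from the relative noncommutative calculus of Brav and Rozenblyum \cite{BR}. We prove the version that we use.

\begin{construction}\label{const:mu}
Let \(\cale\) be the pullback of the diagram
\[
\calc_\bullet=\Big(\Fun(\calx,\calx)\xrightarrow{F\circ-}\Fun(\calx,\caly)\xleftarrow{-\circ F}\Fun(\caly,\caly)\Big).
\]
It is monoidal under composition, with unit \(\one=(\id_\calx,\id_\caly)\). The \emph{Hochschild cohomology of \(F\)} is
\[
\HH^*(F)=\End_\cale(\one)\simeq\HH^*(\calx)\times_{\End(F)}\HH^*(\caly).
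\]
In particular \(\HH^0(F)\) is commutative.

Hochschild homology is symmetric monoidal. Hence the evaluation functors give maps \(\HH_*(\Fun(\calc,\cald))\to\Mor(\HH_*(\calc),\HH_*(\cald))\), natural in \(\calc\) and \(\cald\). Passing to pullbacks, we get a map from \(\lim\HH_*(\calc_\bullet)\) to the endomorphism complex of the arrow \(\HH_*(\calx)\to\HH_*(\caly)\). Endomorphisms of an arrow act on its cofiber, so we may form the composite
\[
\mu:\HH^*(F)\xrightarrow{\ \tr\ }\HH_*(\cale)\to\lim\HH_*(\calc_\bullet)\to\End\big(\HH_*(\caly,\calx)\big).
\]
\end{construction}

\begin{prop}\label{prop:duality}
Let \(\psi\) be a weak relative Calabi-Yau structure of dimension \(d\) on \(F\). Then
\[
\HH^*(F)\to\HH_*(\caly,\calx)^\vee[-d],\qquad\alpha\mapsto\psi\circ\mu(\alpha),
\]
is an equivalence. It is compatible, under restriction to \(\caly\), with the equivalence \(\HH^*(\caly)\simeq\HH_*(\caly)^\vee[-d]\) given by \(\phi^\sharp\).
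\end{prop}

\begin{proof}
Let \(\calb\) be the stable \(\infty\)-category of pairs \((M,N)\), consisting of an \(\calx\)-bimodule and a \(\caly\)-bimodule, equipped with a map \(M\to N|_\calx\). Its mapping complexes are
\[
\Mor_\calb\big((M,N),(M',N')\big)\simeq\Mor(M,M')\times_{\Mor(M,N'|_\calx)}\Mor(N,N').
\]
Let \(\DD=(\calx_\Delta,\caly_\Delta)\). Since natural transformations are maps of bimodules, \(\End_\calb(\DD)\simeq\HH^*(F)\). Consider the functor
\[
h(M,N)=\cofib\big(\HH_*(\calx;M)\to\HH_*(\caly;N)\big)
\]
on \(\calb\), so that \(h(\DD)=\HH_*(\caly,\calx)\). By \eqref{eq:dual},
\[
h(M,N)^\vee\simeq\fib\big(\Mor(N,\caly^\vee)\to\Mor(M,\calx^\vee)\big)\simeq\Mor_\calb\big((M,N),\DD'\big),
\]
where \(\DD'=(\fib(F^\vee),\caly^\vee)\). Thus \(\psi\) corresponds to a map \(\psi^\sharp:\DD\to\DD'[-d]\). The two conditions of Definition \ref{def:relcy} say precisely that both components of \(\psi^\sharp\) are equivalences. By naturality, \(\psi\circ h(\alpha)\) corresponds to \(\psi^\sharp\circ\alpha\). The proposition therefore holds with \(h\) in place of \(\mu\).

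It remains to identify \(\mu\) with \(h\). Write \(Z=\HH^*(F)\). The evaluation functors \(\cale\otimes\calx\to\calx\) and \(\cale\otimes\caly\to\caly\) form a commutative square with \(F\), and restrict to the identity of the arrow \(F\) at \(\one\). The map \(\mu\) is obtained by applying \(\HH_*\) to this square and precomposing with \(\tr\). On cyclic bar constructions, the map \(Z\otimes\HH_*(\calx)\to\HH_*(\cale\otimes\calx)\) is
\[
\alpha\otimes(f_0,\dots,f_n)\mapsto(\alpha\otimes f_0,\,1\otimes f_1,\dots,1\otimes f_n).
\]
In other words, it is induced by the functor \(\one\otimes-:\calx\to\cale\otimes\calx\) and the bimodule equivalence \(Z\otimes\calx_\Delta\simeq(\cale\otimes\calx)_\Delta|_\calx\). This description is natural in \(\calx\), so it applies to the whole arrow \(F\). After composition with the evaluation square, the functors become the identity of \(F\), and the bimodule maps become the tautological action \(Z\otimes\DD\to\DD\). Hence \(\mu\simeq h\) on \(Z\).
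\end{proof}

\section{\texorpdfstring{$K$}{K}-theory and coconnective coefficients}\label{sec:K}

The goal of this section is Theorem \ref{thm:K}, which will be applied to the three functor categories in \(\calc_\bullet\). Throughout, \(K\) is nonconnective algebraic \(K\)-theory, and \(A\) is a fixed smooth and proper dg algebra.

\begin{defn}
A dg algebra \(R\) is \emph{connected} if \(R\ge0\) and \(H^0(R)=k\). A map \(f:R\to R'\) of connected dg algebras has \emph{depth at least \(j\)} if \(\cofib(f)\ge j\). It is \emph{split} if it has a left inverse as a map of dg algebras. We write
\[
K_A(f)=\cofib\big(K(A\otimes R)\to K(A\otimes R')\big).
\]
\end{defn}

\begin{thm}\label{thm:K}
For every connected dg algebra \(R\), the map \(K(A)\to K(A\otimes R)\) is an equivalence.
\end{thm}

For \(A=k\) this follows from the theorem of the heart and d\'evissage; see \cite{AGH,BL}. We have no \(t\)-structure on \(\Perf(A)\) to work with. Smoothness provides a substitute with bounded error, which suffices to treat \(K_0\) for split maps of large depth (\S\ref{subsec:K0}). We then trade depth for homotopical degree (\S\ref{subsec:depth}). The use of Laurent variables to reach negative degrees goes back to Bass, and appears for \(t\)-structures in \cite{AGH}. The successive approximations of Lemma \ref{lem:step} follow an idea of Efimov \cite{Ef}, who treats categories with a bounded \(t\)-structure.

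We need three general facts.

\begin{itemize}
\item[(K1)] The functor \(\calc\mapsto K(\Perf(A)\otimes\calc)\) is a localizing invariant, and commutes with filtered colimits \cite{BGT}.
\item[(K2)] For a dg algebra \(B\) and \(r\ge0\), the group \(K_{-r}(B)\) is a retract of \(K_0(B\otimes k[t_1^{\pm1},\dots,t_r^{\pm1}])\), naturally in \(B\). This is part of Bass's fundamental theorem; see \cite[Theorem 6.6]{TT} and \cite{Sa}.
\item[(K3)] Let \(S=R_1\times_{R'}R_2\) be a pullback of dg algebras. There is a dg algebra \(Q\) with a commutative diagram of dg algebras
\[
\xymatrix{
S\ar[r]^{p_2}\ar[d]_{p_1}&R_2\ar[d]\\
R_1\ar[r]_{q}&Q\ar[r]_{g}&R'
}
\]
refining the pullback square, such that every localizing invariant of \(k\)-linear categories sends the displayed square to a pullback. The underlying complex of \(Q\) is \(R_1\otimes_SR_2\), and the underlying maps are the canonical ones. This is the theorem of Land and Tamme \cite[Theorem 1.3 and Remark 1.18]{LT}.
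\end{itemize}

\subsection{Split maps of large depth}\label{subsec:K0}

\begin{lem}\label{lem:tensor}
Let \(R\) be connected, let \(M\ge a\) be a right \(R\)-module, and let \(N\ge b\) be a left \(R\)-module. Then \(M\otimes_RN\ge a+b\).
\end{lem}

\begin{proof}
The bar construction has an exhaustive increasing filtration with quotients \(M\otimes(\bar R[1])^{\otimes n}\otimes N\) for \(n\ge0\), where \(\bar R=\cofib(k\to R)\). Since \(R\) is connected, \(\bar R[1]\ge0\).
\end{proof}

\begin{notation}
Choose \(c\ge0\) with \(A\ge-c\). By smoothness, the diagonal bimodule of \(A\) is a retract of a bimodule having a filtration of some finite length \(\ell\ge1\), whose quotients are shifts of \(A\otimes A\). Put
\[
w=\ell(c+1),\qquad j_0=w+c+2 .
\]
Let \(P=k[t_1^{\pm1},\dots,t_r^{\pm1}]\), and let \(R\) be connected. A \emph{cell of degree \(n\)} is an \(A\otimes P\otimes R\)-module of the form \(A\otimes N\otimes R[-n]\), where \(N\) is a finitely generated \(P\)-module in degree zero. Cells are perfect, because \(P\) is regular. We list the quotients of a filtration from the bottom up.
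\end{notation}

It is essential that \(w\) and \(j_0\) depend neither on \(r\) nor on \(R\).

\begin{lem}\label{lem:sorting}
Every perfect \(A\otimes P\otimes R\)-module is a retract of a module with a finite filtration whose quotients are cells, of degrees \(n_1,\dots,n_s\) satisfying
\begin{equation}\label{eq:sorted}
n_v\ge n_u-w\qquad\text{whenever }v\ge u .
\end{equation}
\end{lem}

\begin{proof}
Consider two adjacent cells in a filtration: a lower one \(A\otimes N\otimes R[-a]\), and an upper one \(A\otimes N'\otimes R[-b]\). Their extension class lies in
\begin{equation}\label{eq:ext}
\Hom_P\big(N',\,A\otimes N\otimes R[1+b-a]\big).
\end{equation}
This group vanishes if \(a>b+c+1\). In that case we may change the filtration so as to exchange the two cells.

First take \(A=k\) and \(c=0\). We claim that any finite filtration by cells can be changed into one whose degrees are nondecreasing; compare \cite[\S1.3]{BBD}. Suppose that two adjacent cells have \(a>b\). If \(a>b+1\), exchange them. If \(a=b+1\), the group \eqref{eq:ext} is \(\Hom_P(N',N)\), since \(R\) is connected. The extension of the two cells is then \(\fib(\delta)\otimes R[-b]\) for a homomorphism \(\delta:N'\to N\). It has another filtration, with lower cell \(\ker(\delta)\otimes R[-b]\) and upper cell \(\coker(\delta)\otimes R[-a]\). These are cells because \(P\) is noetherian. In both cases the two degrees have been exchanged, and the number of inversions has dropped. This proves the claim. Consequently, every perfect \(P\otimes R\)-module is a retract of a module filtered by cells of nondecreasing degrees.

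Now let \(A\) be general, and let \(X\) be a perfect \(A\otimes P\otimes R\)-module. Since \(A\) is proper, its underlying \(P\otimes R\)-module \(X_0\) is perfect. Choose \(X_1\) so that \(X_0\oplus X_1\) is filtered by cells of nondecreasing degrees. By the choice of \(\ell\), the module \(X=X\otimes_AA\) is a retract of a module with an \(\ell\)-step filtration whose quotients are shifts of \(A\otimes X_0\). After adding the corresponding shifts of \(A\otimes X_1\), the quotients become shifts of \(A\otimes(X_0\oplus X_1)\). We refine this to a filtration by cells. It consists of \(\ell\) consecutive blocks, and the degrees are nondecreasing within each block.

Give a cell of degree \(n\) in the \(i\)th block the \emph{label} \(n+i(c+1)\). We sort the cells by repeatedly exchanging an adjacent pair in which the lower cell has the strictly larger label. Such a pair has not been exchanged before, so it is in its original order. The two cells thus come from blocks \(i<i'\), and their degrees satisfy \(a-b>(i'-i)(c+1)\ge c+1\). The exchange is therefore permitted by \eqref{eq:ext}. At the end the labels are nondecreasing, which implies \eqref{eq:sorted}.
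\end{proof}

\begin{lem}\label{lem:base}
If \(\iota:R\to S\) is a split map of connected dg algebras of depth at least \(j_0\), then \(\pi_iK_A(\iota)=0\) for all \(i\le0\).
\end{lem}

\begin{proof}
Let \(p:S\to R\) be a left inverse, and put \(J=\fib(p)\), so that \(J\ge j_0\). Write \(\Lambda=A\otimes P\), and let \(\iota_!\) and \(p_!\) denote extension of scalars between \(\Lambda\otimes R\) and \(\Lambda\otimes S\). The map \(\iota_!\) is split injective on \(K\)-groups. By (K2), it suffices to show that \(\iota_!:K_0(\Lambda\otimes R)\to K_0(\Lambda\otimes S)\) is surjective for every \(r\).

Let \(E\) be a perfect \(\Lambda\otimes S\)-module. There is a fiber sequence
\begin{equation}\label{eq:EJ}
E\otimes_SJ\to E\to p_!E .
\end{equation}
The cohomology of \(E\) is bounded below. If its lowest degree is \(b\), then \(E\otimes_SJ\ge b+j_0\ge b+2\) by Lemma \ref{lem:tensor}, and so \(H^b(E)\cong H^b(p_!E)\). This has two consequences:
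\begin{itemize}
\item[(a)] if \(p_!E=0\), then \(E=0\);
\item[(b)] if \(p_!E\ge a\), then \(E\ge a\) and \(E\otimes_SJ\ge a+j_0\).
\end{itemize}

After adding to \(E\) a module in the image of \(\iota_!\), we may assume that \(p_!E\) has a filtration as in Lemma \ref{lem:sorting}, with cells \(C_1,\dots,C_s\). We prove by induction on \(s\) that \([E]=\sum_u[\iota_!C_u]\). The case \(s=0\) is (a).

Let \(s>0\), and write \(C_1=A\otimes N\otimes R[-n_1]\). By \eqref{eq:sorted}, we have \(p_!E\ge n_1-w-c\). By (b) and the choice of \(j_0\), it follows that \((E\otimes_SJ)[1]\ge n_1+1\). Regard \eqref{eq:EJ} as a sequence of \(\Lambda\otimes R\)-modules via \(\iota\). The obstruction to lifting \(C_1\to p_!E\) to \(E\) lies in
\[
\Hom_{\Lambda\otimes R}\big(C_1,(E\otimes_SJ)[1]\big)=\Hom_P\big(N[-n_1],(E\otimes_SJ)[1]\big)=0 .
\]
A lift is adjoint to a map \(\iota_!C_1\to E\), whose image under \(p_!\) is the given map \(C_1\to p_!E\). If \(E'\) is its cofiber, then \(p_!E'\) is filtered by \(C_2,\dots,C_s\). These cells still satisfy \eqref{eq:sorted}, so the inductive hypothesis applies to \(E'\).
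\end{proof}

\subsection{Trading depth for degree}\label{subsec:depth}

\begin{lem}\label{lem:step}
Let \(f:R\to R'\) be a map of connected dg algebras of depth at least \(j\ge1\). There is a factorization \(R\xrightarrow{q}Q\xrightarrow{g}R'\) of \(f\), with \(Q\) connected, such that:
\begin{enumerate}
\item \(g\) has depth at least \(j\), and the map of complexes \(\fib(f)\to\fib(g)\) is null.
\item \(K_A(q)\simeq\Sigma K_A(\iota)\) for a split map \(\iota\) of connected dg algebras of depth at least \(j+1\).
\end{enumerate}
\end{lem}

\begin{proof}
Apply (K3) to \(S=R\times_{R'}R\). The fibers \(J_1\) and \(J_2\) of the projections \(p_1\) and \(p_2\) are equivalent to \(\fib(f)\) as complexes, so \(J_1,J_2\ge j+1\). Hence \(S\) is connected, and the diagonal \(\iota:R\to S\) is split of depth at least \(j+1\).

Taking horizontal fibers in (K3) gives maps
\[
J_2\longrightarrow\fib(q)=R\otimes_SJ_2\longrightarrow\fib(f).
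\]
Their composite is an equivalence, because \(S\) is the pullback. The first map is \(p_1\otimes_SJ_2\), and its cofiber is \((J_1\otimes_SJ_2)[1]\). Therefore the second map is split surjective, and its cofiber is \((J_1\otimes_SJ_2)[2]\). This cofiber is \(\fib(g)\), so \(\fib(f)\to\fib(g)\) is null. By Lemma \ref{lem:tensor},
\[
\cofib(g)\simeq(J_1\otimes_SJ_2)[3]\ge2j-1\ge j .
\]
In particular \(g\) is an isomorphism on cohomology in degrees at most zero, and \(Q\) is connected. This proves (1).

By (K1) and (K3), \(K_A(q)\simeq K_A(p_2)\). Since \(p_2\iota=\id\), we have \(K_A(p_2)\simeq\Sigma K_A(\iota)\). This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Let \(V(j,n)\) be the assertion that \(\pi_iK_A(f)=0\) for all \(i\le n\) and all maps \(f\) of connected dg algebras of depth at least \(j\). Let \(V'(j,n)\) be the same assertion for split maps only. We claim that
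\[
V'(j+1,n)\ \Longrightarrow\ V(j,n+1)\qquad\text{for }j\ge1 .
\]
Let \(f:R\to R'\) have depth at least \(j\). Repeated application of Lemma \ref{lem:step} gives a sequence \(R=Q_0\to Q_1\to\cdots\) of connected dg algebras over \(R'\). The transition maps between the complexes \(\fib(Q_s\to R')\) are null, so \(\colim Q_s\simeq R'\). By (K1), \(K_A(f)\) is the colimit of the spectra \(K_A(Q_0\to Q_s)\). Each of these is an iterated extension of the spectra \(K_A(Q_t\to Q_{t+1})\). By Lemma \ref{lem:step}(2) and \(V'(j+1,n)\), the latter have no homotopy in degrees at most \(n+1\). This proves the claim.

For every \(n\ge j_0\), Lemma \ref{lem:base} gives \(V'(n+1,0)\). Since \(V\) implies \(V'\), the claim yields successively \(V(n,1),V(n-1,2),\dots,V(1,n)\). As \(n\) is arbitrarily large, \(K_A(f)=0\) for all \(f\) of depth at least \(1\). The unit \(k\to R\) is such a map.
\end{proof}

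\section{Traces and the vanishing theorem}\label{sec:traces}

In this section we prove Theorem \ref{intro:vanishing}. As in \cite{BGW}, the plan is to play a vanishing theorem for traces against Calabi-Yau duality. The vanishing theorem holds for arbitrary functors.

\begin{thm}\label{thm:trace}
Let \(F:\calx\to\caly\) be a functor between smooth and proper categories, and let \(\alpha\in\HH^{-m}(F)\). Suppose that \(m>0\), or that \(m=0\) and \(\alpha\) is nilpotent. Then \(\mu(\alpha)=0\).
\end{thm}

The complex \(\HH^*(F)\) is perfect, so \(\alpha\) is nilpotent in both cases. We give the proof after Lemma \ref{lem:nil}.

\begin{construction}\label{const:nil}
Fix \(m\ge0\), and let \(k\langle x\rangle\) be the free dg algebra on a cocycle \(x\) of degree \(-m\). A functor \(\Perf(k\langle x\rangle)\to\calc\) is a pair \((e,a)\), consisting of an object and an endomorphism of degree \(-m\). Let \(\Nil_m(\calc)\) be the thick subcategory of \(\Fun(\Perf(k\langle x\rangle),\calc)\) formed by the pairs with \(a\) nilpotent up to homotopy.

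The Dennis trace, the class \(\tr(x)\in\HH_m(k\langle x\rangle)\), and the evaluation functor give a map
\[
t:K(\Nil_m\calc)\to\HH_*(\Nil_m\calc)\to\HH_*(k\langle x\rangle)[-m]\otimes\HH_*(\Nil_m\calc)\to\HH_*(\calc)[-m],
\]
natural in \(\calc\). It sends the class of \((e,a)\) to the image of \(\tr(x)\) under the functor classified by \((e,a)\). That is, \(t[e,a]=\tr(a)\).
\end{construction}

\begin{lem}\label{lem:nil}
If \(\calc\) is smooth and proper, the forgetful map \(K(\Nil_m\calc)\to K(\calc)\) is an equivalence.
\end{lem}

\begin{proof}
Write \(\calc=\Perf(A)\). An object \(E\) of \(\Nil_m\calc\) is a \(k\langle x\rangle\)-\(A\)-bimodule that is perfect over \(A\). Since \(A\) is proper, \(E\) has finite dimensional cohomology, on which \(x\) is nilpotent. So, as a \(k\langle x\rangle\)-module, \(E\) lies in the thick subcategory generated by the augmentation module \(k\). For \(m>0\) this follows from the Postnikov filtration. For \(m=0\) one filters each cohomology module further by powers of \(x\).

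Since \(A\) is smooth, the bimodule \(E=E\otimes_AA\) lies in the thick subcategory generated by \(E\otimes A\), and hence in the one generated by \(k\otimes A\). Thus \(k\otimes A\) generates \(\Nil_m\calc\).

The module \(k\) is the cofiber of \(x:k\langle x\rangle[m]\to k\langle x\rangle\). It is therefore perfect, and \(R=\End_{k\langle x\rangle}(k)\) has cohomology \(k\oplus k[-m-1]\). It follows that \(R\) is connected and that \(\Nil_m\calc\simeq\Perf(A\otimes R)\). Under this equivalence, the functor \(e\mapsto(e,0)\) is extension of scalars along \(A\to A\otimes R\). It induces an equivalence on \(K\)-theory by Theorem \ref{thm:K}, and the forgetful functor is a left inverse to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
In the notation of Constructions \ref{const:mu} and \ref{const:nil}, naturality gives a commutative diagram of spectra
\[
\xymatrix{
K(\cale)\ar[d]&K(\Nil_m\cale)\ar[l]\ar[r]^-{t}\ar[d]&\HH_*(\cale)[-m]\ar[d]\\
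\lim K(\calc_\bullet)&\lim K(\Nil_m\calc_\bullet)\ar[l]_-{\sim}\ar[r]^-{t}&\lim\HH_*(\calc_\bullet)[-m].
}
\]
The three categories in \(\calc_\bullet\) are smooth and proper, so the lower left arrow is an equivalence by Lemma \ref{lem:nil}. No smoothness is required of \(\cale\).

The classes \([\one,\alpha]\) and \([\one,0]\) in \(K_0(\Nil_m\cale)\) have the same image in \(K_0(\cale)\). Hence they have the same image in \(\pi_0\lim K(\Nil_m\calc_\bullet)\). Applying \(t\), we find that \(\tr(\alpha)\) maps to zero in \(\pi_m\lim\HH_*(\calc_\bullet)\). By the definition of \(\mu\), this gives \(\mu(\alpha)=0\).
\end{proof}

\begin{rmk}
An endomorphism of an arrow can vanish on the source and on the target without vanishing on the cofiber. So it would not be enough to know that traces vanish in each of the three functor categories separately. The proof uses Lemma \ref{lem:nil} for \(K_1\) as well as for \(K_0\).
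\end{rmk}

\begin{proof}[Proof of Theorem \ref{intro:vanishing}]
(1) By Proposition \ref{prop:duality}, the map \(\mu\) is injective on cohomology. By Theorem \ref{thm:trace}, it follows that \(\HH^i(F)=0\) for \(i<0\), and that the finite dimensional commutative algebra \(\HH^0(F)\) is reduced. The hypotheses are preserved by extension of the ground field. The formation of \(\HH^*(F)\) commutes with such extensions, as it is a pullback of mapping complexes between perfect bimodules. Thus \(\HH^0(F)\) is geometrically reduced, and so \'etale.

(2) Proposition \ref{prop:duality} and (1) give
\begin{equation}\label{eq:connective}
\HH_i(\caly,\calx)=0\qquad\text{for }i<-d .
\end{equation}
Applying this to the functor \(0\to\caly\), we get \(\HH_i(\caly)=0\) for \(i<-d\). The long exact sequence then gives \(\HH_i(\calx)=0\) for \(i<-d-1\). The bounds in positive degrees follow from the duality between \(\HH_i\) and \(\HH_{-i}\).

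(3) Dualize the exact sequence \(\HH_{-d}(\caly)\to\HH_{-d}(\caly,\calx)\to\HH_{-d-1}(\calx)\to0\). By Proposition \ref{prop:duality}, we obtain
\begin{equation}\label{eq:kernel}
\HH_{-d-1}(\calx)^\vee\cong\ker\big(\HH_{-d}(\caly,\calx)^\vee\to\HH_{-d}(\caly)^\vee\big)\cong\ker\big(\HH^0(F)\to\HH^0(\caly)\big).
\end{equation}
The last term is an ideal in a finite product of fields, so it is generated by an idempotent \(e\). Its component \(e_\calx\in\HH^0(\calx)\) cuts out a direct factor of \(\calx\). Since \(e_\caly=0\), we have \(Fe_\calx=0\), so \(F\) annihilates this factor. By hypothesis the factor is zero. Both components of \(1-e\) are then invertible, so \(1-e\) is an automorphism of \(\one\). Being idempotent, it is the identity. Hence \(e=0\) and \(\HH_{-d-1}(\calx)=0\), and \(\HH_{d+1}(\calx)=0\) by duality.
\end{proof}

\section{Strong structures and gluing}\label{sec:strong}

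We now bring in the circle action. The remaining theorems of the introduction are proved in \S\ref{subsec:lifting}. In \S\ref{subsec:singular} we show that the smoothness of the target cannot be dropped.

\subsection{Existence and uniqueness of lifts}\label{subsec:lifting}

\begin{proof}[Proof of Theorem \ref{intro:ring}]
Here \(k\) is a commutative ring, and Definition \ref{def:relcy} is read with duals taken over \(k\). The absolute statement is the case \(\calx=0\) of the relative one. So let \(F:\calx\to\caly\) have a weak relative Calabi-Yau structure of dimension \(d\), and put \(H=\HH_*(\caly,\calx)\). This is a perfect complex, and its formation commutes with base change.

Over each residue field of \(k\), the base change of \(F\) is a functor between smooth and proper categories with a weak relative Calabi-Yau structure. Thus \eqref{eq:connective} holds for every fiber of \(H\). The lowest nonzero homology module of a perfect complex is finitely generated, and commutes with base change. By Nakayama's lemma, \(H\) has no homology in degrees below \(-d\).

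The same is then true of \(H_{hS^1}\). By Connes' exact triangle, the cofiber of \(H\to H_{hS^1}\) is \(H_{hS^1}[2]\). The spectrum \(\Mor(H_{hS^1}[2],k[-d])\) has no homotopy in degrees above \(-2\). Therefore
\begin{equation}\label{eq:forget}
\Map(H_{hS^1},k[-d])\to\Map(H,k[-d])
\end{equation}
is an equivalence, and both spaces are discrete. The space of strong lifts of a weak structure is a homotopy fiber of \eqref{eq:forget}, so it is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Consider the commutative square of spaces of Calabi-Yau structures of dimension \(d\):
\[
\xymatrix{
\{\text{strong relative structures on }F\}\ar[r]\ar[d]&\{\text{weak relative structures on }F\}\ar[d]\\
\{\text{strong structures on }\caly\}\ar[r]&\{\text{weak structures on }\caly\}.
}
\]
By the preceding proof, both horizontal maps are equivalences of discrete, possibly empty, spaces. The same therefore holds for the induced map from the fiber over \(\tilde\phi\) to the fiber over \(\phi\). In particular (1) and (2) are equivalent. The other equivalences are Lemma \ref{lem:criterion}.

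Two weak relative structures with respect to \(\phi\) differ by an element of the group \eqref{eq:kernel}. If \(F\) annihilates no nonzero direct factor of \(\calx\), this group vanishes by Theorem \ref{intro:vanishing}(3). This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:gluing}]
By Theorem \ref{intro:ring}, the weak structure on each \(\caly_i\) has an essentially unique strong lift \(\tilde\phi_i\). By Theorem \ref{intro:main}, the weak structure on \(\calu_i\to\overline{\caly}_{i-1}\times\caly_i\) has an essentially unique strong lift with respect to \((-\tilde\phi_{i-1},\tilde\phi_i)\). Consecutive lifts thus match along \(\caly_i\).

Now recall the gluing theorem \cite[Theorem 3.3]{KPS}, which is generalized in \cite{Ch}. For locally proper categories, strong relative structures on \(\calu\to\overline{\calx}\times\caly\) and \(\calv\to\overline{\caly}\times\calz\), formed with the same strong structure on \(\caly\), induce one on \(\calu\times_\caly\calv\to\overline{\calx}\times\calz\). Fiber products of locally proper categories are locally proper, so we may apply this \(n-1\) times.
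\end{proof}

\begin{rmk}
By uniqueness of lifts, an autoequivalence of a smooth and proper category that preserves \(\phi\) also preserves \(\tilde\phi\). For a perverse Schober with smooth and proper stalks, invariance of the Calabi-Yau structure under monodromy can therefore be checked on \(\HH_{-d}\).
\end{rmk}

\subsection{Singular targets}\label{subsec:singular}

\begin{example}\label{ex:singular}
Let \(k\) be any field and let \(d\ge-2\). We construct a smooth and proper category \(\calx\), a proper category \(\caly\) with a strong \(d\)-Calabi-Yau structure \(\tilde\phi\), and a compatible spherical functor \(F:\calx\to\caly\) with no strong relative structure with respect to \(\tilde\phi\). We regard strong structures as \(S^1\)-equivariant functionals.

Let \(B=k[\varepsilon]/(\varepsilon^2)\), with \(\varepsilon\) in cohomological degree \(-2\). Its normalized Hochschild complex splits equivariantly according to the weight in \(\varepsilon\). The weight zero part is \(k\); let \(\pi:\HH_*(B)\to k\) be the projection. The weight one part has basis \(\varepsilon\) and \(1\otimes\varepsilon\), in homological degrees \(2\) and \(3\). The coefficient of \(\varepsilon\) is an equivariant map \(\lambda:\HH_*(B)\to k[2]\). It induces a perfect pairing on \(B\), so it is a strong \((-2)\)-Calabi-Yau structure. Let \(u:k\to k[2]\) be the equivariant map given by the generator of \(H^2(BS^1,k)\). It is null as a map of complexes. Hence \(\lambda+u\pi\) is a strong structure with the same underlying weak structure as \(\lambda\).

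Let \(C\) be an elliptic curve over \(k\), let \(\calx=\Perf(C^{d+2})\), and let \(\nu\) be a strong \((d+2)\)-Calabi-Yau structure on \(\calx\). Put
\[
\caly=\calx\otimes\Perf(B),\qquad\tilde\phi=\nu\otimes(\lambda+u\pi),
\]
and let \(F\) be extension of scalars. Its right adjoint is restriction, and its left adjoint is restriction shifted by \([-2]\). The functional \(\lambda\) vanishes in weight zero. The resulting sequence \eqref{eq:seq} is the tensor product of \(\calx_\Delta\) with the fiber sequence \(k\to B\to k[2]\). So \(F\) has a weak relative Calabi-Yau structure, and is compatible spherical by Lemma \ref{lem:KPS}.

The restriction of \(\tilde\phi\) along \(F\) is \(u\nu\). On homology this is the composite of the periodicity map \(\HC_{-d}(\calx)\to\HC_{-d-2}(\calx)=\HH_{-d-2}(\calx)\) with the nonzero functional \(\nu\). The periodicity map is surjective provided that Connes' operator vanishes on \(\HH_{-d-2}(\calx)\). By the K\"unneth formula, it suffices to check this on \(\HH_{-1}(\Perf C)\). The group \(\HH_0(\Perf C)\) is two dimensional. It is detected by the two functors to \(\Perf(k)\) given by global sections and by the fiber at the origin. These commute with Connes' operator, which is zero for \(\Perf(k)\). Thus \(u\nu\neq0\), and the restriction of \(\tilde\phi\) has no equivariant nullhomotopy.
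\end{example}

\section{Further directions}\label{sec:further}

In Example \ref{ex:singular}, the obstruction disappears if \(\tilde\phi\) is replaced by \(\nu\otimes\lambda\). Targets that are proper but not smooth arise from singular anticanonical divisors and from the fibers of exact Lefschetz fibrations. It would be useful to know whether such a correction can always be made.

\begin{question}
Let \(F\) be a compatible spherical functor from a smooth and proper category to a proper category \(\caly\) with a strong Calabi-Yau structure. Does \(F\) have a strong relative structure with respect to \emph{some} strong structure on \(\caly\)?
\end{question}

Our lifting theorem rests on the fact that a Calabi-Yau functional lives in the lowest possible degree. This argument does not suffice when the base ring has higher homotopy groups.

\begin{question}
What is the relationship between weak and strong relative Calabi-Yau structures for smooth and proper categories over a simplicial commutative ring?
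\end{question}

\end{document}
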